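\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\cl[1]{\mathrm{#1}}
\newcommand\dual{\mathrm d}
\newcommand\sset{\subseteq}
\newcommand\Sset{\supseteq}
\newcommand\bez{\smallsetminus}
\newcommand\nul{\varnothing}
\DeclareMathOperator\im{im}
\DeclareMathOperator\Ex{E}
\renewcommand\theenumi{\roman{enumi}}
\renewcommand\labelenumi{(\theenumi)}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{On the cost of expressing a function in a clone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The clone membership problem asks whether a function, given by a circuit, can be computed with gates from a prescribed basis. We ask how large the new circuit must be when the answer is yes. By results of Razborov and Tardos, it may be exponentially larger when the basis is monotone. We prove that this is an instance of an algebraic dichotomy: a clone on a finite set with a near-unanimity operation simulates Boolean circuits with polynomial overhead if it contains a Mal'cev operation, and it has an exponential gap otherwise.

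On the Boolean domain, we determine for every pair of bases whether the cost of passing from one to the other is polynomial or exponential. Apart from consequences of Tardos's theorem, there is exactly one infinite family of gaps, up to duality. It comes from an exponential lower bound for a dag-like three-party Karchmer--Wigderson game that becomes easy whenever two players merge. In particular, some $3$-wise intersecting function with polynomial-size monotone formulas needs exponentially many $3$-out-of-$4$ threshold gates.
\end{abstract}

\section{Introduction}

A \emph{clone} is the set of all operations that can be computed by circuits over some basis of gates. The \emph{clone membership problem} asks if a given operation lies in the clone generated by a given basis. For operations given by tables, it can be $\mathbf{EXP}$-complete even for a fixed basis (Kozik~\cite{kozik}). For Boolean functions given by circuits, it is $\mathbf{coNP}$-complete for most fixed bases (B\"ohler and Schnoor~\cite{bs}), and Je\v r\'abek~\cite{jer} proved that it is $\mathbf\Theta^{\mathbf P}_2$-complete when the basis is part of the input.

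A positive answer guarantees that the circuit can be rewritten over the new basis, but it does not say at what cost. Translation between two bases of the same clone is linear for circuits. It is polynomial for Boolean formulas by Ugol'nikov~\cite{ugol}; see also \cite{thomas} and the survey~\cite{modal}. Je\v r\'abek \cite[Lem.~4.7]{jer} also translates arbitrary circuits into any Boolean clone that contains all functions preserving both $0$ and~$1$. He has no such translation on the infinite arms of Post's lattice, and uses a randomized construction of threshold formulas there instead. The clones on these arms are also studied in secure multiparty computation \cite{hm,cohen}, and Kozachinskiy and Podolskii~\cite{kp} related them to multiparty Karchmer--Wigderson games. On the negative side, Razborov~\cite{razb} and Tardos~\cite{tardos} showed that rewriting a circuit for a monotone function with monotone gates can increase its size superpolynomially, and even exponentially. Work on larger domains has addressed related questions: the worst-case length of terms~\cite{amo}, and the languages that circuits over an algebra recognize under an encoding of the input~\cite{kk}.

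The first goal of this paper is to identify the algebraic reason for the Razborov--Tardos gap. We consider all clones on finite sets that contain a near-unanimity operation. These include the clones of all finite lattices and their expansions, and all but finitely many Boolean clones. We prove that \emph{such a clone simulates Boolean circuits with polynomial overhead if it contains a Mal'cev operation, and that it has an exponential gap otherwise} (Corollary~\ref{cor:nu}). The main difficulty is to find the hard operation. The absence of a Mal'cev operation lets us embed a hard monotone function in a partial operation, but we have to extend it to a total member of the clone that is still easy for Boolean circuits. We do this by combining absorption with the Graham--Rothschild theorem.

In the second part of the paper, we treat the Boolean domain completely, allowing both the source and the target basis to be arbitrary. We show that \emph{the cost of translation is always polynomial or exponential, and we list the exponential pairs} (Theorem~\ref{thm:class}). Two of the three kinds of gaps derive from Tardos's theorem. The third one is, to our knowledge, new: every step down an infinite arm of Post's lattice costs an exponential factor, even for functions with small monotone formulas. The crucial case is a lower bound for three players that cannot be obtained by splitting the players into two groups (Theorem~\ref{thm:three}).

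\section{Preliminaries}

\subsection{Clones}

All operations have positive arity, and $[B]$ is the clone generated by~$B$. We refer to \cite{lau,kaarli} for background.

An operation of arity at least $3$ is a \emph{near-unanimity} (NU) operation if it returns $a$ whenever all its arguments but at most one equal~$a$. A \emph{Mal'cev} operation satisfies $m(a,b,b)=m(b,b,a)=a$. For $k\ge2$, a \emph{$k$-edge} operation is an operation $e(s_0,\dots,s_{k-1},z)$ that returns $a$, for all $a,b$ and $i<k$, on the tuple
\begin{equation}\label{eq:edge}
s_i=b,\qquad s_j=a\quad(j\ne i),\qquad z=\begin{cases}b&i<2,\\a&i\ge2.\end{cases}
\end{equation}
A $2$-edge operation is a Mal'cev operation with permuted arguments.

\begin{Fact}[\cite{kaarli}, \cite{edge}]\label{fact:alg}
Let $C$ be a clone on a finite set $A$ with an NU operation. Then $C$ is finitely generated, and the algebra $\mathbf A=(A;C)$ generates a congruence distributive variety.
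\begin{enumerate}
\item If $C$ contains a Mal'cev operation, the variety is arithmetical. Thus $C$ contains a \emph{Pixley operation}, satisfying $p(a,b,b)=p(a,b,a)=p(b,b,a)=a$. Moreover, the Chinese remainder theorem holds in the variety: a finite system $t\equiv t_j\pmod{\eta_j}$ is solvable whenever $t_j\equiv t_{j'}\pmod{\eta_j\lor\eta_{j'}}$ for all $j,j'$.
\item If $k\ge3$ and $C$ contains a $k$-edge operation, it contains a $k$-ary NU operation.
\end{enumerate}
\end{Fact}

A surjection between finite linear orders is \emph{rigid} if its values first occur in increasing order. We identify $n$ with $\{0,\dots,n-1\}$.

\begin{Fact}[Graham and Rothschild~\cite{gr}]\label{fact:gr}
For all $j\le n$ and $r$, there is $L$ with the following property. For every $r$-colouring of the rigid surjections $L\to j$, there is a rigid surjection $\pi\colon L\to n$ such that all $\sigma\circ\pi$, for rigid surjections $\sigma\colon n\to j$, have the same colour.
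\end{Fact}

For Boolean clones, we use the notation of~\cite{jer}. The dual of $f$ is $f^\dual(x)=\neg f(\neg x)$, and $\theta^n_t$ is the threshold function that accepts the $n$-bit inputs with at least $t$ ones. The clones of monotone, self-dual, and $\alpha$-preserving functions are $\cl M$, $\cl D$, and $\cl P_\alpha$. Juxtaposition denotes intersection, and $\cl P=\cl P_0\cl P_1$. The clone $\cl T^k_0$ consists of the \emph{$k$-wise intersecting} functions: any $k$ accepted inputs have a common coordinate equal to~$1$. The clone $\cl T_0^\infty=\bigcap_k\cl T^k_0$ consists of the functions bounded above by a variable, and $\cl T^k_1$ is the dual of $\cl T^k_0$. Call a Boolean clone \emph{large} unless it consists only of affine functions, only of conjunctions and constants, or only of disjunctions and constants.

\begin{Fact}[Post, see \cite{lau}]\label{fact:post}
All Boolean clones are finitely generated. The large ones are:
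\begin{itemize}
\item $\cl{DM}=[\theta^3_2]=\cl T^2_0\cl T^2_1$, $\cl{DP}$, and $\cl D$;
\item the clones that include $\cl{MP}=[\land,\lor]$, each of which is included in $\cl M$ or includes $\cl P$;
\item the clones $\cl{MPT}^k_\alpha$, $\cl{MT}^k_\alpha$, $\cl{PT}^k_\alpha$, and $\cl T^k_\alpha$, for $\alpha\in\{0,1\}$ and $2\le k\le\infty$.
\end{itemize}
We have $x\land(y\lor z)\in\cl{MPT}^\infty_0$, $x\land(y\to z)\in\cl{PT}^\infty_0$, and $\theta^{k+1}_k\in\cl{MPT}^k_0$.
\end{Fact}

\subsection{Circuits}

The size of a circuit is its number of nodes. If $C$ is a finitely generated clone, a \emph{$C$-circuit} is a circuit over a fixed finite basis of~$C$. The choice of the basis affects size and depth only by constant factors. A \emph{Boolean circuit} for an operation on a finite set $A$ is a circuit over $\{\land,\lor,\neg\}$ that computes it under a fixed binary encoding of~$A$. A size bound is \emph{exponential} if it is $2^{n^{\Omega(1)}}$, where $n$ is the number of variables.

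\begin{Fact}[Tardos~\cite{tardos}]\label{fact:tardos}
There is a sequence of monotone Boolean functions with polynomial-size Boolean circuits that requires monotone circuits of exponential size.
\end{Fact}

\section{Clones with a near-unanimity operation}\label{sec:nu}

In this section, $C$ is a clone on a finite set $A$ that contains an NU operation, and $\mathbf A=(A;C)$. We give the upper bound for the Mal'cev case in Section~\ref{sec:malcev}. In Section~\ref{sec:ext}, we construct members of $C$ that are easy to evaluate, and in Section~\ref{sec:nuhard}, we use them to prove the lower bound.

\subsection{Upper bound}\label{sec:malcev}

Assume that $C$ contains a Mal'cev operation. Let $\mathcal K$ be the class of homomorphic images of subalgebras of~$\mathbf A$; every member of $C$ acts on each algebra in~$\mathcal K$. We will make a circuit correct on larger and larger members of~$\mathcal K$.

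Fix $r\ge2$. An $r$-tuple $y$ is \emph{critical} if it generates a subdirectly irreducible algebra $\mathbf S\in\mathcal K$ with exactly $r$ elements. We then write $\mu$ for the least nonzero congruence of~$\mathbf S$.

\begin{Lem}\label{lem:patch}
Suppose that to each critical $y$ generating $\mathbf S$, each $v\in S$, and each $z\in S^m$, we assign an element $\varphi(y,v,z)\in v/\mu$, in a way that is invariant under isomorphisms. Then there is $t\in C$ such that in every member of $\mathcal K$ with at most $r$ elements,
\[t(y,v,z)=\begin{cases}\varphi(y,v,z)&\text{if $y$ is critical,}\\v&\text{otherwise.}\end{cases}\]
\end{Lem}
\begin{proof}
Let $\mathbf F$ be the free algebra on the generators $y,v,z$ in the variety of~$\mathbf A$; it is finite. For each congruence $\eta$ such that $\mathbf F/\eta\in\mathcal K$ has at most $r$ elements, let $t_\eta\in F$ represent the required value in $\mathbf F/\eta$.

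Let $\eta\ne\eta'$ be two such congruences. If $y/\eta$ is not critical, then $t_\eta\equiv v\pmod\eta$. If it is critical, then $\eta'\not\le\eta$ since $|F/\eta'|\le|F/\eta|$, hence $\eta\lor\eta'$ includes the preimage of~$\mu$. In both cases $t_\eta\equiv v\pmod{\eta\lor\eta'}$, and likewise for $t_{\eta'}$. The Chinese remainder theorem yields~$t$.
\end{proof}

\begin{Thm}\label{thm:malcev}
If $C$ contains a Mal'cev operation, then every $n$-ary $f\in C$ with a Boolean circuit of size $s$ has a $C$-circuit of size $O\bigl(n^{|A|}(n+s)\bigr)$.
\end{Thm}
\begin{proof}
By induction on $r\le|A|$, we construct a circuit that agrees with $f$ on all members of $\mathcal K$ with at most $r$ elements. For $r=1$, a variable will do. Let $g$ be the circuit for $r-1$, and let $x\in S^n$, where $\mathbf S\in\mathcal K$ has at most $r$ elements.

If $g(x)\ne f(x)$, then $x$ generates $\mathbf S$, $|S|=r$, and $\mathbf S$ is not a subdirect product of smaller algebras. Thus some $r$-tuple $y$ of entries of $x$ is critical. Moreover, whenever a critical tuple exists, we have $g(x)\equiv f(x)\pmod\mu$, as $|S/\mu|<r$.

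For each $r$-tuple $y$ of input variables, we build a circuit $z_y$ that outputs $f(x)$ if $y$ is critical, and $g(x)$ otherwise. There are finitely many isomorphism types of pairs $(\mathbf S,y)$ with $y$ critical. Fix a representative of each type, presented as a quotient of a subalgebra of~$\mathbf A$. Since $y$ generates $\mathbf S$, the isomorphism to the representative is unique. We may therefore encode the type and the elements of $S$ by $O(1)$ bits, invariantly under isomorphisms. A Boolean circuit of size $O(n+s)$ computes the code of $f(x)$ from the codes of the type and of the $x_i$: it lifts each $x_i$ to $A$, evaluates $f$, and projects the result.

We simulate this circuit inside the block $v/\mu$, where $v=g(x)$. False is represented by $v$, and true by another element of the block, chosen invariantly from $(\mathbf S,y,v)$. If the block is $\{v\}$, all gates output $v$, which is then equal to $f(x)$. We need gates that produce a bit of the code of the type or of an input, gates for the Boolean connectives, and a gate that decodes the result, returning $v$ if the code does not denote an element of $v/\mu$. Each of these finitely many gates is an invariant function of $y$, $v$, and $O(1)$ other arguments, with values in $v/\mu$. Lemma~\ref{lem:patch} provides them in $C$, and makes them output $v$ when $y$ is not critical. This gives~$z_y$.

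All $z_y$ lie in $\{g(x),f(x)\}$, and at least one equals $f(x)$. On this set, $p(z,g(x),z')$ equals $f(x)$ whenever $z$ or $z'$ does, where $p$ is a Pixley operation. A tree of such gates thus computes $f(x)$ from the~$z_y$. We have added $O(n^r(n+s))$ gates.
\end{proof}

\subsection{Operations that are easy to evaluate}\label{sec:ext}

Let $u$ be an idempotent operation, and let $R\sset S$ be sets of tuples closed under coordinatewise application of~$u$. We say that $R$ \emph{absorbs} $S$ if $u(v_0,v_1,\dots)\in R$ whenever all $v_j$ are in $S$, and all but at most one are in~$R$. The next lemma is due to Barto, Kozik, and Willard~\cite{bkw}; see also the notes~\cite{brady}. We give a proof to keep the argument self-contained.

\begin{Lem}\label{lem:bkw}
Let $Z$ and $Q$ be finite nonempty sets, $u$ an idempotent operation on $Z$, and $R\sset S\sset Z^Q$ closed under~$u$. Assume that $R$ absorbs $S$, each coordinate projection of $R$ is $Z$, and $S$ contains all constant tuples. Then $R$ contains a constant tuple.
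\end{Lem}
\begin{proof}
We use induction on $|Z|$, the case $|Z|=1$ being trivial. A \emph{pattern} is a finite hypergraph whose edges are $Q$-tuples of distinct vertices and whose incidence graph is a tree, together with a root and a set of marked vertices. For $X\sset Z$, let $p(X)$ be the set of root values of assignments that map all edges of $p$ into $R$, and all marked vertices into~$X$. Define $p_S(X)$ in the same way, with $S$ in place of~$R$. These operators are monotone, and preserve the property of being closed under~$u$. We have $p(Z)=Z$ and $p_S(X)\Sset X\cup p(X)$. Patterns compose: $pq$ is obtained by attaching a copy of $q$ by its root to each marked vertex of $p$, and keeping only the marks in the copies.

Call $X$ \emph{proper} if it is closed under $u$ and $\nul\ne X\ne Z$. Singletons are proper. By finiteness, there is a proper $X$ such that for each proper set $Y_j$ of the form $q_j(X)$, some pattern satisfies $p_j(Y_j)=X$. Let $w$ be the composition of all the $p_jq_j$. Then $w(X)=X$, and $X^*=w_S(X)$ includes $X$ and all the~$Y_j$.

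We claim that $X^*\ne Z$. Otherwise, let $r$ be the arity of $u$, and let $a\in Z$. For each of the $r$ layers of $w^r$, there is an assignment with root value $a$ and marked vertices in $X$ that maps the edges of this layer into $S$, and all other edges into~$R$. Indeed, we use $w(Z)=Z$ between the root and this layer, $w_S(X)=Z$ in the layer, and $w(X)=X$ beyond it. Applying $u$ to these assignments, we get $a\in w^r(X)=X$. Hence $X=Z$, a contradiction.

Every pattern has an assignment that maps all edges into $R$ and all vertices into~$X^*$. To see this, erase the marks, and go through the vertices one by one. If the current vertex can take every value in $Z$ when the vertices marked so far lie in $X$, mark it. Otherwise, its possible values form one of the sets~$Y_j$. The constraints remain satisfiable throughout, and any assignment that satisfies them at the end is as required.

Let $Z'$ be the intersection of the sets $p(X^*)$ over all patterns with all vertices marked. As finitely many patterns can be glued at their roots, $Z'=p_0(X^*)$ for a single such pattern $p_0$. Hence $Z'$ is proper. Attaching $p_0$ to all vertices of a single edge, we see that each projection of $R\cap Z'^Q$ is~$Z'$. Now apply the induction hypothesis to $R\cap Z'^Q$ and $S\cap Z'^Q$.
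\end{proof}

For the rest of this subsection, let $u\in C$ be an NU operation of arity $k+1$. Let $\Omega$ be a finite linearly ordered set, and $\rho\colon\mathcal P(\Omega)\to\mathbb N$ a \emph{cost function}, by which we mean that
\[S\sset T\implies\rho(T)\le\rho(S),\qquad\rho(S\cap T)\le\rho(S)+\rho(T),\qquad\rho(S)=0\iff S=\Omega,\qquad\rho(\nul)>k.\]
The \emph{profile} of $x\in A^\Omega$ is the function $\tau$ on $\mathcal P(A)$ given by $\tau(X)=\rho(x^{-1}(X))$. It is antitone and subadditive, and it determines the image $\im x$, which is the least $X$ with $\tau(X)=0$. We say that $x$, or its profile, is \emph{pinned to} $a$ if $\tau(\{a\})\le1$.

We want a member of $C$ that returns $a$ on inputs pinned to $a$, and depends on little more than the profile. We first achieve this with the help of auxiliary arguments that list the values of the input. This step is akin to the construction of totally symmetric polymorphisms of reflexive digraphs by Mar\'oti and Z\'adori~\cite{mz}, and to Zhuk's palette symmetric operations~\cite{zhuk}.

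\begin{Lem}\label{lem:aux}
For every $L\ge1$, there is $t\colon A^L\times A^\Omega\to A$ in $C$ with the following properties on pairs $(y,x)$ such that $\im x\sset\im y$: the value $t(y,x)$ depends only on $y$ and the profile of $x$, and it is $a$ if $x$ is pinned to~$a$.
\end{Lem}
\begin{proof}
Consider only pairs with $\im x\sset\im y$. The \emph{type} of $(y,x)$ is $(y,\tau)$, where $\tau$ is the profile of~$x$. Form a bipartite multigraph with one central vertex, one vertex for each type, and an edge labelled $(y,x)$ from the centre to the type of $(y,x)$, for each pair. Let $T$ be its universal covering tree. We call the vertices of $T$ \emph{centres} and \emph{points}. Each centre meets exactly one edge with each label, and each point meets exactly one edge with each label of its type. The label-preserving automorphisms of $T$ act transitively on the points of each type.

A \emph{labelling} is a map $\lambda$ from points to $A$ such that for each centre, some $t\in C$ satisfies $t(y,x)=\lambda(p)$ whenever the edge $(y,x)$ leads from this centre to~$p$. Let $\mathcal L$ be the set of labellings. A point whose profile is pinned to $a$ carries the \emph{constraint} $\lambda(p)=a$. Let $\mathcal D\sset\mathcal L$ consist of the labellings that satisfy all constraints. Both sets are closed under $u$, and compact in the product topology. Since $u$ is an NU operation, $\mathcal D$ absorbs~$\mathcal L$. It suffices to find $\lambda\in\mathcal D$ that is constant on the points of each type.

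\emph{Any $k$ constraints can be satisfied.} We use labellings given at each centre by a projection $(y,x)\mapsto x_\omega$, where $\omega\in\Omega$. Root $T$ at a centre. For a centre $c$, let $S_c\sset\Omega$ be the set of choices of $\omega$ that extend to the subtree of $c$ while satisfying the selected constraints in it. For a point $p$ with profile $\tau_p$, define the set of values $X_p\sset A$ similarly. We claim that $\rho(S_c)$ and $\tau_p(X_p)$ are at most the number of selected constraints in the respective subtree.

If there are none, this holds because all inputs $x$ with the same profile have the same image, so that any choice extends level by level. For the finitely many other vertices, we proceed by induction towards the root. We have $S_c=\bigcap_px^{-1}(X_p)$, where $p$ ranges over the children of $c$, and $(y,x)$ is the edge from $c$ to~$p$. Thus $\rho(S_c)\le\sum_p\tau_p(X_p)$. Likewise, $X_p$ is the intersection of the sets $x(S_c)$ over the children $c$ of $p$, and of $\{a\}$ if $p$ carries a selected constraint. Here $\tau_p(x(S_c))=\rho(x^{-1}(x(S_c)))\le\rho(S_c)$ and $\tau_p(\{a\})\le1$. This proves the claim. At the root $c$, we get $\rho(S_c)\le k$, hence $S_c\ne\nul$.

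\emph{The set $\mathcal D$ is nonempty.} Given more than $k$ constraints, apply $u$ to $k+1$ labellings, the $j$th of which satisfies all of them except possibly the $j$th. By induction, every finite set of constraints is satisfiable, and compactness gives the rest.

\emph{The types can be made constant.} Enumerate the types, and let $\mathcal L_j$ and $\mathcal D_j$ consist of the members of $\mathcal L$ and $\mathcal D$ that are constant on each of the first $j$ types. These sets are compact and invariant under the automorphisms of $T$, and $\mathcal D_j$ absorbs~$\mathcal L_j$. Assume $\mathcal D_j\ne\nul$, and let $(y,\tau)$ be the next type. By transitivity, the set $Z=\{\lambda(p):\lambda\in\mathcal D_j\}$ is the same for all points $p$ of this type. It lies in the subalgebra generated by $\im y$. Hence each $a\in Z$ is $t(y)$ for some $L$-ary $t\in C$. The labelling that assigns $t(y')$ to all points of all types $(y',\tau')$ is in $\mathcal L_j$, and it has value $a$ on the type $(y,\tau)$.

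For a finite nonempty set $Q$ of points of this type, we may thus apply Lemma~\ref{lem:bkw} to $R=\mathcal D_j|_Q$ and $S=\mathcal L_j|_Q\cap Z^Q$. It gives a member of $\mathcal D_j$ that is constant on~$Q$. By compactness, $\mathcal D_{j+1}\ne\nul$.
\end{proof}

We would like to substitute $x$ itself for $y$, but then the value could depend on all of~$x$. Ramsey theory removes almost all of this dependence. The \emph{order type} of $x\in A^\Omega$ is the list of the elements of $\im x$ in the order of their first occurrence.

\begin{Lem}\label{lem:total}
There is $f\colon A^\Omega\to A$ in $C$ such that $f(x)$ depends only on the profile and the order type of $x$, and $f(x)=a$ whenever $x$ is pinned to~$a$.
\end{Lem}
\begin{proof}
Take $t$ from Lemma~\ref{lem:aux} for a large~$L$. For $y\in A^L$, let $\Phi_y$ be the partial function that maps the profile of $x$ to $t(y,x)$ when $\im x\sset\im y$. The number of possible functions $\Phi_y$ is bounded independently of~$L$.

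Every $y\in A^L$ factors uniquely as $\iota\circ\sigma$, where $\sigma\colon L\to j$ is a rigid surjection, and $\iota\colon j\to A$ is injective; $\iota$ is the order type of~$y$. Colour $\sigma$ by the family $(\Phi_{\iota\circ\sigma})_\iota$. If $L$ is large enough, successive applications of Fact~\ref{fact:gr} for $j=1,\dots,\min\{|A|,|\Omega|\}$ give a rigid surjection $\pi\colon L\to\Omega$ such that $\Phi_{x\circ\pi}$ depends only on the order type of~$x$. Put $f(x)=t(x\circ\pi,x)$, and note that $\im x=\im(x\circ\pi)$.
\end{proof}

\subsection{Hardness}\label{sec:nuhard}

\begin{Thm}\label{thm:nomalcev}
If $C$ contains no Mal'cev operation, there is a sequence of operations in $C$ with polynomial-size Boolean circuits that requires $C$-circuits of exponential size.
\end{Thm}
\begin{proof}
Let $k\ge2$ be least such that $C$ contains an NU operation of arity $k+1$. Then $C$ contains no $k$-edge operation: by assumption if $k=2$, and by Fact~\ref{fact:alg} if $k\ge3$.

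Let $h$ be a function from Fact~\ref{fact:tardos}, viewed as a function of subsets of its set of variables~$W$. Put $\Omega=\{s_0,\dots,s_{k-1}\}\cup W$, ordered arbitrarily. For $S\sset\Omega$, let $J(S)=\{i<k:s_i\notin S\}$. Call $S$ \emph{sound} if it satisfies the applicable condition in this table:
\[\begin{array}{c|cccc}
J(S)\cap\{0,1\}&\nul&\{0\}&\{1\}&\{0,1\}\\\hline
\text{condition}&W\sset S&h(S\cap W)=1&h^\dual(S\cap W)=1&S\cap W\ne\nul
\end{array}\]
Put $\rho(S)=|J(S)|$ if $S$ is sound, and $\rho(S)=|J(S)|+1$ otherwise. This function is antitone, it vanishes only at $\Omega$, and $\rho(\nul)=k+1$. If $S$ and $T$ are sound and $J(S)\cap J(T)=\nul$, then $S\cap T$ is sound, since every set accepted by $h$ meets every set accepted by~$h^\dual$. In all other cases, $\rho(S)+\rho(T)\ge|J(S\cap T)|+1$. Thus $\rho$ is a cost function.

Let $f$ be given by Lemma~\ref{lem:total}. The profile of an input can be computed with $O(1)$ evaluations of $h$, and there are only $O(1)$ profiles and order types. Hence $f$ has polynomial-size Boolean circuits.

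Let $\Gamma$ be a $C$-circuit for~$f$. We construct a monotone circuit for $h$ of size $O(|\Gamma|)$, by the usual passage through dag-like Karchmer--Wigderson protocols \cite{razb95,sokolov}. Given $X,Y\sset W$ with $h(X)=1$ and $h(Y)=0$, put
\[S_0=\{s_j:j\ne0\}\cup X,\qquad S_1=\{s_j:j\ne1\}\cup(W\bez Y),\qquad S_i=\Omega\bez\{s_i\}\quad(2\le i<k).\]
All these sets have cost~$1$. For $(i,a,b)\in I=k\times A\times A$, consider the input that is $a$ on $S_i$ and $b$ elsewhere; $f$ maps it to~$a$. Evaluating a node of $\Gamma$ on all these inputs gives a vector in~$A^I$. Write it as $(v,v')$, where $v'$ consists of the entries with $i=1$. Then $v$ depends only on $X$, and $v'$ only on~$Y$.

The tuples \eqref{eq:edge} form a matrix with rows indexed by $I$ and $k+1$ columns. Let $R\sset A^I$ be the subalgebra generated by the columns. The vector of the output node has entry $a$ in each row $(i,a,b)$, hence it is not in $R$, as there is no $k$-edge operation. The vector of the variable $s_j$ is the column~$s_j$. The vector of a variable $w\in W$ is the column $z$ if $w\in Y\bez X$, the column $s_0$ if $w\notin X\cup Y$, and the column $s_1$ if $w\in X\cap Y$. Thus an input node with a vector outside $R$ is a variable $w\in X\bez Y$.

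For each node $\gamma$ and each $(v,v')\notin R$, we construct a monotone function that accepts all $X\in h^{-1}(1)$ yielding $v$ at $\gamma$, and rejects all $Y\in h^{-1}(0)$ yielding $v'$ at~$\gamma$. If there is no such $X$ or no such $Y$, we use a constant. Otherwise, if $\gamma$ is an input node, the variable $\gamma$ itself works. Let $\gamma$ be a gate with predecessors $\delta_j$. Take the disjunction over all tuples $(v_j)_j$ that these sets $X$ yield at the $\delta_j$, of the conjunction over all tuples $(v'_j)_j$ that these sets $Y$ yield, of the function constructed for some $\delta_j$ and $(v_j,v'_j)\notin R$. Such a $j$ exists since the gate preserves~$R$. This uses $O(1)$ gates per node, and at the output node it gives~$h$.
\end{proof}

\begin{Cor}\label{cor:nu}
Let $C$ be a clone on a finite set that contains an NU operation. If $C$ contains a Mal'cev operation, then $C$-circuits simulate Boolean circuits for members of $C$ with polynomial overhead. Otherwise, the overhead is exponential.\qed
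\end{Cor}

\section{Boolean clones}

We now compare two arbitrary Boolean clones $C$ and~$C'$. We say that \emph{$C$ translates polynomially into $C'$} if every $n$-ary $f\in C\cap C'$ with a $C$-circuit of size $s$ has a $C'$-circuit of size $(n+s)^{O(1)}$. There is an \emph{exponential gap} from $C$ to $C'$ if some sequence of functions in $C\cap C'$ has polynomial-size $C$-circuits, but requires $C'$-circuits of exponential size.

\subsection{Upper bounds}

We will see that a small circuit in a large clone needs at most two resources beyond a small Boolean circuit: a monotone circuit for the function, and a $k$-wise intersecting circuit that bounds it from above. The first two lemmas supply these resources.

\begin{Lem}\label{lem:env}
Let $C\sset\cl T^k_0$, $k\ge2$. A $C$-circuit for $f$ can be converted to an $\cl{MPT}^k_0$-circuit for some $g\ge f$, with a linear increase of size and depth. If $f$ is self-dual, then $g=f$.
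\end{Lem}
\begin{proof}
Replace each gate $\varphi$ with the least monotone function above $\varphi$, or with a projection if $\varphi=0$. The new gates are in $\cl{MPT}^k_0$, and by induction, the value of no node decreases. Since $g\in\cl T^2_0$, we have $f\le g\le g^\dual\le f^\dual$.
\end{proof}

The next lemma is a direct form of the simulation of two-party protocols by majority gates due to Kozachinskiy and Podolskii~\cite{kp}.

\begin{Lem}\label{lem:maj}
If $f\in\cl T^2_0$ has a $\{\land,\lor\}$-circuit of size $s$ and depth $d$, then some $g\ge f$ has a $\{\theta^3_2\}$-circuit of size $O(s^3)$ and depth $O(d)$.
\end{Lem}
\begin{proof}
Identify nodes with the functions they compute, and put $\hat a=a\land a^\dual$. For nodes $a,b,e$, let
\[F_{a,b,e}=(\hat a\land b)\lor(\hat e\land b^\dual).\]
Then $F_{a,a,a}=\hat a$, which equals $f$ at the output node, as $f\le f^\dual$. We bound each $F_{a,b,e}$ from above by a variable or by the majority of three other such functions. If $b$ is a variable, $F_{a,b,e}\le b$. Otherwise, let $\ell\ge1$ be the largest depth of $a$, $b$, and~$e$.

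Assume $a$ has depth $\ell$, with predecessors $a'$ and~$a''$. Then $\hat a\le\hat a'\lor\hat a''$. Also $\hat a\le H$, where $H=F_{a',a',a''}$ if $a=a'\lor a''$, and $H=F_{a'',a',a'}$ if $a=a'\land a''$. Hence
\[F_{a,b,e}\le\theta^3_2(F_{a',b,e},F_{a'',b,e},H).\]
If $e$ has depth $\ell$, we proceed in the same way with~$e$. If only $b$ has depth $\ell$, and its predecessors are $b'$ and $b''$, then
\[F_{a,b,e}\le\theta^3_2(F_{a,b',e},F_{a,b'',e},H),\]
where $H=F_{a,a,a}$ if $b=b'\lor b''$, and $H=F_{e,e,e}$ if $b=b'\land b''$.

Each step either decreases $\ell$, or keeps it and decreases the number of entries of depth~$\ell$. The resulting circuit has depth at most $3d$, and at most one gate for each triple.
\end{proof}

The replacement of constants in the following proof comes from \cite[Lem.~4.7]{jer}.

\begin{Lem}\label{lem:sim}
Let $C'$ be large, and $f\in C'$ a nonconstant $n$-ary function. Assume that we have the following circuits, of size at most $s$ and depth at most~$d$:
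\begin{enumerate}
\item a Boolean circuit for $f$, which is a $\{\land,\lor\}$-circuit if $C'\sset\cl M$;
\item if $\cl{MPT}^k_0\sset C'\sset\cl T^k_0$ with $2\le k<\infty$, an $\cl{MPT}^k_0$-circuit for some $g\ge f$; and dually for $\cl T^k_1$.
\end{enumerate}
Then $f$ has a $C'$-circuit of size $(n+s)^{O(1)}$ and depth $O(d+\log n)$.
\end{Lem}
\begin{proof}
We go through Fact~\ref{fact:post}. If $\cl{MP}\sset C'\sset\cl M$, there is nothing to do. If $C'=\cl{DM}$, use Lemma~\ref{lem:maj}; comparable self-dual functions are equal.

Let $o$ be the constant $0$ if $0\in C'$, and $\bigwedge_ix_i$ otherwise. Dually, let $\iota$ be $1$ or $\bigvee_ix_i$. If $C'\Sset\cl P$, replace each gate $\neg y$ with $(y\land o)\lor(\neg y\land\iota)$, which is a $\cl P$-function of $y,o,\iota$. This is correct whenever $o=0$ and $\iota=1$. Otherwise, the input is $(\alpha,\dots,\alpha)$ and $C'\sset\cl P_\alpha$, so that both $f$ and the circuit return~$\alpha$.

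If $C'$ is $\cl D$ or $\cl{DP}$, then $[C'\cup\{0\}]\Sset\cl P$. Take a circuit for $f$ over this clone, and replace the constant $0$ with~$x_0$. The result is self-dual and agrees with $f$ when $x_0=0$, hence everywhere.

By duality, it remains to consider $\cl{MPT}^k_0\sset C'\sset\cl T^k_0$. If $k=\infty$, let $g\ge f$ be a variable. Replace each gate $y\lor z$ with $g\land(y\lor z)$, and each gate $\neg y$ with $g\land(y\to o)$, and conjoin the output with~$g$. This is a $C'$-circuit, as negations occur only if $C'\Sset\cl{PT}^\infty_0$. It is correct if $g=0$, and if $g=1$ and $o=0$. If $o=1$, all inputs are $1$ and $C'\sset\cl P_1$, so it is correct as well.
\end{proof}

\subsection{Hardness of a three-party game}\label{sec:three}

Fix $k\ge3$. In the game of Kozachinskiy and Podolskii~\cite{kp} for a function in $\cl T^k_0$, each of $k$ players holds an accepted input, and they look for a common~$1$. A circuit with gates in $\cl T^k_0$ gives a dag-like protocol for this game. We will construct a hard game in which only three players are active. It encodes a Tseitin formula, with each variable shared by two of the players through an inner product.

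Take a cubic graph from a family of edge expanders. Replace each edge with a path of four edges, coloured $0,1,2,0$ in this order. Let the resulting graph be $(V,E)$, with $n$ vertices and $m\le3n/2$ edges; throughout, $n$ is sufficiently large. Write $\partial U$ for the set of edges leaving $U\sset V$. There is a constant $c\ge1$ such that
\begin{equation}\label{eq:exp}
\min\{|U|,n-|U|\}\le c\,|\partial U|\qquad\text{for all }U\sset V.
\end{equation}
Indeed, after complementing, we may assume that the set $U_0$ of original vertices in $U$ contains at most half of them. Then $|U_0|=O(|\partial U|)$, and each path that meets $U$ has an end in $U_0$ or an edge in $\partial U$.

Let $E_i$ be the set of edges whose colour is \emph{not}~$i$. Every component of $(V,E_i)$ has at most six edges. Put $w=\lfloor n/(1000c)\rfloor$, and let $q$ be the least power of $2$ with $q^w\ge n^{20n}$. Then $n^{20}\le q\le n^{O(1)}$. Let $\Sigma=\mathbb F_2^{\log_2q}$.

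Player $i<3$ holds $x_i\in\Sigma^E$, of which only the coordinates in $E_i$ will matter. For $x=(x_0,x_1,x_2)$, let $z_e\in\mathbb F_2$ be the inner product of $x_{i,e}$ and $x_{j,e}$, where $i$ and $j$ are the two players with $e\in E_i\cap E_j$. Fix a vertex $v_0$. A vertex $v$ is \emph{violated} if $\sum_{e\ni v}z_e$ is $1$ and $v\ne v_0$, or it is $0$ and $v=v_0$. Every $x$ violates an odd number of vertices.

A \emph{witness} consists of a vertex $v$ and values of the $x_{i,e}$, for $i<3$ and $v\in e\in E_i$, that make $v$ violated. Introduce a variable $u_\omega$ for each of the at most $nq^6$ witnesses $\omega$, and further variables $s_0,\dots,s_{k-1}$. Put
\begin{gather*}
f_i(u)=\bigvee_{x_i\in\Sigma^E}\ \bigwedge_{\omega\text{ agrees with }x_i}u_\omega\quad(i<3),\qquad f_i(u)=\bigwedge_\omega u_\omega\quad(3\le i<k),\\
F(s,u)=\theta^k_{k-1}(s)\land\bigwedge_{i<k}\bigl(s_i\lor f_i(u)\bigr).
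\end{gather*}

\begin{Lem}\label{lem:F}
We have $F\in\cl{MPT}^k_0$. It has a monotone depth-three formula with unbounded fan-in of size $n^{O(1)}$, and an $\cl{MPT}^{k-1}_0$-circuit of size $n^{O(1)}$ and depth $O(\log n)$.
\end{Lem}
\begin{proof}
Take $k$ accepted inputs. Each has at most one zero among the~$s_j$. If no $s_j$ is a common $1$, we can number them so that the $i$th input has $s_i=0$, and thus satisfies~$f_i$. For $i<3$, choose a corresponding~$x_i$. A witness that agrees with $(x_0,x_1,x_2)$ gives a common~$1$.

For $i<3$, the function $f_i$ is a conjunction over the components of $(V,E_i)$, where each conjunct is a disjunction of at most $q^6$ monomials. This gives the formula. Since $F\le\theta^k_{k-1}(s)$, the last claim follows from Lemma~\ref{lem:sim}.
\end{proof}

\begin{Rem}
The function $f_0$ accepts the set of witnesses that agree with $x_0$. It rejects the complement of the set of witnesses that agree with both $x_1$ and~$x_2$. If players $1$ and $2$ merge, they can therefore find a common witness with player $0$ using $O(\log n)$ bits, by the Karchmer--Wigderson protocol for~$f_0$. The same holds for the other two partitions. Thus no lower bound follows from grouping the players; see~\cite{dkw} for the limits of such arguments.
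\end{Rem}

Our proof follows the outline of Garg, G\"o\"os, Kamath, and Sokolov~\cite{ggks}: we discard a few inputs at each node, and then walk from the output towards the variables while maintaining a structured set of inputs. We use the blockwise density of~\cite{glmwz}, and a signed weight like that of Grigoriev~\cite{grig}.

A \emph{box} is a set $R_0\times R_1\times R_2$ with $R_i\sset\Sigma^E$. For $I\sset E$, a nonempty set $Y\sset\Sigma^E$ is \emph{$I$-spread} if all its elements agree on $I$, and
\[\Pr_{y\in Y}[\,y|_J=\beta\,]\le q^{-3|J|/4}\qquad\text{for all }J\sset E\bez I,\ \beta\in\Sigma^J.\]
A box is $I$-spread if its three sides are. For $U\sset V$, let $\sigma_U(x)$ be $-1$ raised to the number of violated vertices in~$U$. Up to a fixed sign, $\sigma_U$ equals $\prod_{e\in\partial U}(-1)^{z_e}$, and $\sigma_U\sigma_{U'}=\sigma_{U\triangle U'}$. A box is \emph{refuted} if $\sigma_U=-1$ throughout it for some $U$ with $|U|\le3cw$.

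\begin{Lem}\label{lem:bias}
If $Y$ is an $I$-spread box, $R$ is a box, and $U\sset V$, then
\[\bigl|\Ex_{x\in Y}[1_R\,\sigma_U]\bigr|\le q^{-|\partial U\bez I|/6}.\]
\end{Lem}
\begin{proof}
For some player $i$, the set $J=(\partial U\bez I)\cap E_i$ contains at least two thirds of $\partial U\bez I$. Let $\xi=x_i|_J$, and let $\zeta\in\Sigma^J$ collect the values held by the partners of $i$ on these edges. Both take each value with probability at most $q^{-3|J|/4}$. On $Y$, the function $1_R\sigma_U$ is the product of $(-1)^{\langle\xi,\zeta\rangle}$, a function of $x_i$, and a function of the other two inputs, the last two bounded by~$1$. The expectation is thus $a^{\mathsf T}Hb$, where $H$ is the Hadamard matrix of norm $q^{|J|/2}$, and $\|a\|_2^2,\|b\|_2^2\le q^{-3|J|/4}$. Its absolute value is at most $q^{-|J|/4}$.
\end{proof}

In particular, $\sigma_U$ is constant on an $I$-spread box if and only if $\partial U\sset I$.

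\begin{Lem}\label{lem:unref}
Let $Y$ be an unrefuted $I$-spread box, where $|I|\le3w$. Every partition of $Y$ into at most $q^{10w}$ boxes has an unrefuted part.
\end{Lem}
\begin{proof}
Let $\mathcal U=\{U\sset V:|U|\le n/4\}$ and $\phi=\sum_{U\in\mathcal U}\sigma_U$. By \eqref{eq:exp}, every $U$ with $\partial U\sset I$ and $|U|\le n/2$ has size at most $3cw$. It therefore lies in $\mathcal U$, and satisfies $\sigma_U=1$ on~$Y$. Let $M\ge1$ be the number of such sets. If $U,U'\in\mathcal U$ have $\partial U\bez I=\partial U'\bez I$, then $U\triangle U'$ is one of them. Hence each value of $\partial U\bez I$ occurs at most $M$ times in $\mathcal U$, and Lemma~\ref{lem:bias} gives
\[\Ex_Y[\phi]\ge M\Bigl(1-\sum_{\nul\ne J\sset E}q^{-|J|/6}\Bigr)=M\bigl(2-(1+q^{-1/6})^m\bigr)\ge\tfrac12.\]

Let $R$ be a box refuted by~$U_0$. On $R$, the terms $\sigma_U$ and $\sigma_{U\triangle U_0}$ cancel if both sets are in~$\mathcal U$. Each remaining $U$ has $|U|>n/4-3cw\ge n/8$, hence $|\partial U\bez I|\ge125w-3w$ by \eqref{eq:exp}. Lemma~\ref{lem:bias} gives $|\Ex_Y[1_R\phi]|\le2^nq^{-20w}$. If all parts were refuted, we would get $\Ex_Y[\phi]\le2^nq^{-10w}<\frac12$.
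\end{proof}

Next, we need to find spread boxes in an arbitrary box. Fixing coordinates for one player may destroy spreadness for another, and the following lemma shows that the resulting chain reaction is almost always short. A partial assignment $\alpha\in\Sigma^I$ is \emph{good} for $X\sset\Sigma^E$ if $X$ has an $I$-spread subset whose elements extend~$\alpha$.

\begin{Lem}\label{lem:close}
To each $X\sset\Sigma^E$, we can assign a set $Z(X)\sset\Sigma^E$ of density at most $n^{-n}$ so that the following holds. For any $X_0,X_1,X_2$, the box $\prod_i(X_i\bez Z(X_i))$ can be partitioned into at most $(m+1)^mq^{9w}$ boxes. Each of them has a set $I$ with $|I|\le3w$, on which each $x_i$ has a fixed value that is good for~$X_i$.
\end{Lem}
\begin{proof}
Let $\alpha\in\Sigma^I$ be not good for $X$, and start with the set $Y$ of its extensions in~$X$. While $Y$ is nonempty, it is not $I$-spread. We can thus choose an assignment $\beta$ to a nonempty subset of $E\bez I$ that is extended by more than a $q^{-3|\beta|/4}$ fraction of $Y$, where $|\beta|$ is the size of its domain, and remove these extensions from~$Y$. Let $L(X,\alpha)$ be the list of chosen assignments. It covers the extensions of $\alpha$ in~$X$. The removed fractions sum to at most a harmonic number, hence
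\begin{equation}\label{eq:list}
\sum_{\beta\in L(X,\alpha)}q^{-3|\beta|/4}\le\Lambda:=1+m\ln q.
\end{equation}
For good $\alpha$, let the list be empty.

A \emph{chain} is a sequence $(I_j,J_j)_{j<r}$ of subsets of $E$ such that $J_j\ne\nul$, $I_j\cap J_j=\nul$, $I_j\cup J_j\sset I_{j+1}$, and $\sum_j|J_j|\ge w$. There are at most $m(2m+1)^m$ chains, as $r\le m$ and each edge enters a chain at most once. Let $Z(X)$ consist of all $y$ such that for some chain, $y|_{J_j}\in L(X,y|_{I_j})$ for all~$j$. Fix a chain, and let $y\in\Sigma^E$ be uniform. The value $y|_{I_j}$ determines all conditions before the $j$th. Given this value, the $j$th condition has probability at most $\Lambda q^{-|J_j|/4}$ by \eqref{eq:list}. Thus $Z(X)$ has density at most
\[m(2m+1)^m\Lambda^mq^{-w/4}\le n^{(3+o(1))n}\,n^{-5n}\le n^{-n}.\]

Players with inputs $x_i\in X_i\bez Z(X_i)$ now run the following protocol, starting with $I=\nul$. While some $x_i|_I$ is not good for $X_i$, the least such player $i$ announces the first $\beta\in L(X_i,x_i|_I)$ that $x_i$ extends. Its domain is added to $I$, and all players reveal their values on it. Each player adds fewer than $w$ edges in total, since otherwise his steps would form a chain showing $x_i\in Z(X_i)$. Hence the protocol stops with $|I|\le3w$. A transcript is determined by the step, if any, at which each edge is added, and by the revealed values. The inputs with a given transcript form a box.
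\end{proof}

\begin{Thm}\label{thm:three}
For each $k\ge3$, there is $\delta>0$ with the following property. Let $\Gamma$ be a circuit with gates in $\cl T^k_0$ that computes a function $g\ge F$. Assume that each gate has fan-in at most $n/3$, or is a threshold function of fan-in at most $2^{\delta\sqrt n}$. Then $\Gamma$ has size at least $n^n/2$.
\end{Thm}
\begin{proof}
For $i<k$, let the $i$th input have $s_j=1$ iff $j\ne i$. For $i<3$, it has $u_\omega=1$ iff $\omega$ agrees with $x_i$; for $i\ge3$, all its $u_\omega$ are~$1$. All these inputs are accepted by~$F$. For a node $\gamma$, let $R_\gamma$ be the box of triples $x$ for which $\gamma$ is $1$ on all $k$ inputs. The box of the output node contains all triples. The box of a variable is refuted: it is empty for $s_j$, and it violates a fixed vertex for~$u_\omega$.

If $\gamma$ is a gate and $x\in R_\gamma$, then $x\in R_{\gamma'}$ for some predecessor $\gamma'$, as the gate is in $\cl T^k_0$. The three players can find $\gamma'$ with at most $n$ bits. For small fan-in, they announce the values of all predecessors. For a threshold gate of fan-in $r$, the $k$ tuples of predecessor values have fewer than $r$ zeros in total. As in~\cite{kp}, a binary search for an interval with fewer zeros than positions then takes $O(\log^2r)$ bits. Thus $R_\gamma$ is partitioned into at most $2^n$ boxes, each included in the box of a predecessor.

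Order the nodes so that predecessors come first. Recursively, let $X_i(\gamma)$ be the $i$th side of $R_\gamma$ minus all sets $Z(X_i(\gamma'))$ for earlier nodes~$\gamma'$. Call $\gamma$ \emph{alive} if $\prod_iX_i(\gamma)$ includes an unrefuted $I$-spread box with $|I|\le3w$.

Assume that $\Gamma$ has size less than $n^n/2$. At the output node, each $X_i$ has density at least $1/2$, hence it is $\nul$-spread. Their product is unrefuted by Lemma~\ref{lem:bias}, since $\partial U\ne\nul$ for nonempty $U\ne V$. Thus the output is alive. Let $\gamma$ be the first alive node, as witnessed by a box~$Y$. It is not a variable.

Partition $Y$ into at most $2^n$ boxes, each included in $R_{\gamma'}$ for a predecessor~$\gamma'$. By the definition of $X_i(\gamma)$, such a box is included in $\prod_i\bigl(X_i(\gamma')\bez Z(X_i(\gamma'))\bigr)$. Refine it by the partition from Lemma~\ref{lem:close}. Altogether, we get at most $2^n(m+1)^mq^{9w}\le q^{10w}$ boxes. By Lemma~\ref{lem:unref}, one of them, $R$, is unrefuted.

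Let $\gamma'$ and $I'$ be the predecessor and the set associated with~$R$. The values of $R$ on $I'$ are good, so $\prod_iX_i(\gamma')$ includes an $I'$-spread box $Y'$ with the same values on~$I'$. If $U$ refuted $Y'$, then $\sigma_U$ would be constant on $Y'$. Hence $\partial U\sset I'$, and $U$ would refute $R$ as well. Thus $\gamma'$ is alive, contradicting the choice of~$\gamma$.
\end{proof}

Since $F$ has $n^{O(1)}$ variables, it requires $\cl T^k_0$-circuits of exponential size. It even requires exponentially many wires in circuits of $k$-wise intersecting threshold gates of arbitrary fan-in.

\begin{Rem}
A monotone function in $\cl T^3_0$ describes the possible sets of honest parties for a $Q^3$ adversary structure. The player emulation method \cite{hm,cohen} builds a protocol secure against such an adversary from a $\{\theta^4_3\}$-formula that accepts all these sets. Theorem~\ref{thm:three} shows that this formula may have to be exponentially large even if the structure has a small monotone formula, and that neither reuse of subformulas nor larger threshold gates help. For $Q^2$ structures and majority gates, Lemma~\ref{lem:maj} rules out such examples.
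\end{Rem}

\subsection{The classification}

\begin{Thm}\label{thm:class}
Let $C$ and $C'$ be Boolean clones. There is an exponential gap from $C$ to $C'$ if one of the following conditions holds for $C$ and $C'$, or for their duals:
\begin{itemize}
\item[\textup{(A)}] $C\Sset\cl{PT}^\infty_0$ and $\cl{MPT}^\infty_0\sset C'\sset\cl M$.
\item[\textup{(B)}] $C\Sset\cl{DP}$, $C'\Sset\cl{DM}$, and $C'\sset\cl M$ or $C'\sset\cl T^2_0$.
\item[\textup{(C)}] $C\Sset\cl{MPT}^{k-1}_0$ and $\cl{MPT}^k_0\sset C'\sset\cl T^k_0$, for some finite $k\ge3$.
\end{itemize}
Otherwise, $C$ translates polynomially into~$C'$. Moreover, the translation takes circuits of depth $d$ in $n$ variables to circuits of depth $O(d+\log n)$.
\end{Thm}
\begin{proof}
Let $h$ be as in Fact~\ref{fact:tardos}. In case (A), consider $y\land h(x)\in\cl{MPT}^\infty_0$. It has small $\cl{PT}^\infty_0$-circuits by Lemma~\ref{lem:sim}, while a $C'$-circuit for it gives a monotone circuit for~$h$. In case (B), consider
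\[(y\land z)\lor\bigl(y\land h(x)\bigr)\lor\bigl(z\land h^\dual(x)\bigr)\in\cl{DM}.\]
It has small $\cl{DP}$-circuits by Lemma~\ref{lem:sim}. A $C'$-circuit for it is monotone, or can be made monotone by Lemma~\ref{lem:env}, and setting $y=1$, $z=0$ gives~$h$. Case (C) follows from Lemma~\ref{lem:F} and Theorem~\ref{thm:three}.

Assume that none of the conditions or their duals holds, and let $f\in C\cap C'$ be given by a $C$-circuit. If $f$ depends on at most one variable, one gate suffices. If it is a conjunction or disjunction of more variables, then $[f]$ contains $\land$ or $\lor$, respectively, and we use a balanced tree. If it is affine with a set $I$ of at least two essential variables, then $[f]$ contains $x+y+z$, and we use a balanced tree for $f(x_0,\dots,x_0)+\sum_{i\in I}(x_i+x_0)$. We may thus assume that $C\cap C'$ is large. It remains to supply the circuits required by Lemma~\ref{lem:sim}; all inclusions below follow from Fact~\ref{fact:post}.

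Suppose $C'\sset\cl M$. If $C\sset\cl M$, we already have a monotone circuit. Otherwise, $C\cap C'$ does not include $\cl{MPT}^\infty_\alpha$ for either $\alpha$, since this would imply $C\Sset\cl{PT}^\infty_\alpha$, and hence (A) or its dual. Therefore $C\cap C'=\cl{DM}$. As (B) fails, $C$ does not include $\cl{DP}$, so $C\sset\cl T^2_0$ or $C\sset\cl T^2_1$. Lemma~\ref{lem:env} or its dual gives a monotone circuit for~$f$.

Suppose $\cl{MPT}^k_0\sset C'\sset\cl T^k_0$ with $2\le k<\infty$; the dual case is symmetric. If $C\sset\cl T^k_0$, Lemma~\ref{lem:env} gives the required $g\ge f$. Assume not. If $k\ge3$, the large clone $C\cap C'$ includes $\cl{MPT}^\infty_0$. Then $C\Sset\cl{MPT}^{k-1}_0$, and (C) holds, a contradiction. Thus $k=2$. As (B) fails, $C\sset\cl M$ or $C\sset\cl T^2_1$. In the latter case $f\in\cl{DM}$, and the dual of Lemma~\ref{lem:env} applies. Either way, $f$ has a small monotone circuit, and Lemma~\ref{lem:maj} gives~$g$.
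\end{proof}

\begin{Cor}
Let $B$ and $B'$ be finite sets of Boolean functions. Then $B$-formulas for functions in $[B']$ can be translated to $B'$-formulas with a polynomial increase of size if and only if $[B]$ translates polynomially into $[B']$.
\end{Cor}
\begin{proof}
Ugol'nikov~\cite{ugol} proved that for any finite set $B$ of Boolean functions, every $B$-formula of size $s$ has an equivalent $B$-formula of depth $O(\log s)$. In the polynomial cases, we balance the formula, apply Theorem~\ref{thm:class}, and unravel the resulting circuit.

In case (C), the function $F$ has circuits of logarithmic depth by Lemma~\ref{lem:F}, hence polynomial-size $B$-formulas. In cases (A) and (B), take for $h$ the perfect matching function of graphs on $n$ vertices. It has Boolean circuits of depth $O(\log^2n)$ by~\cite{bgh}, and it requires monotone formulas of size $2^{\Omega(n)}$ by Raz and Wigderson~\cite{rw}. The functions in the proof of Theorem~\ref{thm:class} then have $B$-formulas of size $2^{O(\log^2n)}$, but require $B'$-formulas of size $2^{\Omega(n)}$.
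\end{proof}

\section{Conclusion}

We have determined when membership in a clone can be witnessed by a circuit not much larger than the given one, in two settings. For clones with a near-unanimity operation on any finite set, the only obstacle is the lack of a Mal'cev operation. For pairs of Boolean clones, there are two sources of exponential gaps. One is the classical gap for monotone circuits. The other is a three-party lower bound, which makes the infinite arms of Post's lattice strict in succinctness as well as in expressive power.

The near-unanimity assumption cannot simply be dropped. The clone $\cl T^\infty_0$ has no Mal'cev operation, and yet it simulates Boolean circuits by Lemma~\ref{lem:sim}, whereas its subclone $\cl{MT}^\infty_0$ does not. We leave open what separates such examples on larger domains.

\begin{Prob}
Which finite algebras of finite signature in congruence distributive varieties simulate Boolean circuits for their term operations with polynomial overhead? Is the overhead always either polynomial or exponential?
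\end{Prob}

\end{document}
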